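# Fundamental groups in positive curvature with torus symmetry: a determinant in place of secondary cohomology operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Kennard's theorem on fundamental groups of positively curved $(4k+1)$-manifolds with logarithmic symmetry rank. The deepest step of the original proof uses secondary cohomology operations. We replace it by computing the determinant of one isometry on one normal space. This also improves Kennard's bound.

## 1. Introduction

*Positively curved* means closed, connected and of positive sectional curvature. Actions on such manifolds are isometric. A *rational sphere* is a closed odd-dimensional manifold with the rational homology of the sphere of that dimension.

**Theorem 1.** Let $M^n$ be positively curved, with $n\equiv1 \pmod 4$ and $n\ge5$. Suppose a torus $T$ of dimension $r>\log_{4/3}\frac{n+3}{6}$ acts effectively on $M$. Then $\pi_1(M)\cong\mathbb Z_{2^e}\times\Gamma$ with $\Gamma$ of odd order, and:

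1. If $\Gamma\supseteq\mathbb Z_p\times\mathbb Z_p$ for a prime $p$, then $r\le\frac{n+1}{2p}$ and $r\le\frac{n+1}{4p}+1$.
2. Otherwise there is an odd $d\le\frac{n+1}{2r}$ such that $\pi_1(M)$ has a normal cyclic subgroup of index $d$ and acts freely and smoothly on $S^{2d-1}$.
3. If $T$ has no fixed point and $r-1>\log_{4/3}\frac{n+3}6$, then $n+1$ is divisible by $2p$ in case 1 and by $2d$ in case 2.

The best previous result is Kennard's main technical theorem [K17, Theorem D]. It consists of the factorization and parts 1 and 2, with the weaker bound $\frac{n+1}{4p}+\frac p2$ in part 1. I know of no proof other than the original. The improved bound and part 3 are new.

We also recover the first main theorem of that paper, [K17, Theorem A].

**Corollary 2.** Let $M^n$ be positively curved, with $n\ge3$ odd, and let $q$ be the smallest prime dividing $\frac{n+1}2$. Suppose a torus of dimension $r\ge\frac{n+1}{2q}+1$ acts effectively. Then $\pi_1(M)$ is cyclic if either

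- the universal cover is a homotopy sphere, or
- $n\ge16q^2$ and the torus has no fixed point.

Theorems B and C of [K17], which refine results of Rong–Wang and Sun–Wang, are not treated here.

**What is simpler.** Like Kennard, we reduce to a rational sphere and bound the rank there. Three things change.

- Kennard's second bound in part 1 rests on mod $p$ periodicity and on the Liulevicius–Shimada–Yamanoshita secondary factorization from the mod $p$ Hopf invariant one problem. Our proof of it for rational spheres (§4) uses no cohomology operations. The contradiction is that a determinant would give an injective character of $\mathbb Z_p\times\mathbb Z_p$.
- The divisibility lemma (§3) is proved in [K17], and generalized in [KS], using Rong's theorem on invariant circle orbits in positive curvature. We show that it needs no curvature.
- Kennard's reduction imports results of [AK14, AK17] and a theorem of Wang, and treats $n\le97$ by separate case checks. We prove the reduction in one induction (§5).

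**Credit for ideas.** The Lefschetz number in §3 goes back to Rong, Sun and Wang; see [K17, §5]. Step 4 of §4 adapts an argument of Nienhaus and Wulle [NW]. The use of binary codes and chains of involutions in §5 follows Wilking [Wi] and Amann–Kennard. All of these arguments are given in full.

## 2. Quoted results

Besides standard topology, including the Lefschetz formula and the localization formula [AB], we use the following. Apart from Borel's formula, all of (A)–(G) are also inputs to [K17].

**(A) Synge, Frankel, Berger** (see [GS]). Let $M^n$ be positively curved. If $n$ is odd, $M$ is orientable. Two closed totally geodesic submanifolds whose dimensions sum to at least $n$ intersect. A torus acting on $M$ has a codimension-one subtorus with a fixed point.

**(B) Connectedness lemma** [Wi, §2]. Let $N_1,N_2$ be closed totally geodesic submanifolds of a positively curved $M^n$, of codimensions $k_1\le k_2$. Then $N_i\to M$ is $(n-2k_i+1)$-connected. If $k_1+k_2\le n$, then $N_1\cap N_2\to N_2$ is $(n-k_1-k_2)$-connected. If $M$ is simply connected, $n\ge5$ is odd and $k_1=2$, then $M$ is a homotopy sphere.

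**(C) Four-periodicity** [K13, §4]. In (B), suppose that $M$ is simply connected, $n$ is odd, the $N_i$ are proper and transverse, and $2k_1+2k_2\le n$. Then $M$ has the rational cohomology of $S^n$ or of $S^3\times\mathbb{HP}^{(n-3)/4}$.

**(D) Large rank** [Wi, Theorem 4], [FRW, Theorem A]. Let $T^r$ act effectively on a positively curved $M^n$. Then $\pi_1(M)$ is cyclic if $r\ge\frac{n+1}4+1$, or if $n\equiv1\pmod 4$ and $r\ge\frac{n+1}6+1$. For Theorem 1 we need this only in dimensions $n\le29$.

**(E) Davis–Weinberger** [Da, Theorem D]. A finite group acting freely and preserving orientation on a rational $(4k+1)$-sphere is $\mathbb Z_{2^e}\times\Gamma$ with $\Gamma$ of odd order.

**(F) Burnside; Madsen–Thomas–Wall** [Wo, §§5.3–5.5], [DM], [MTW]. A group of odd order with no subgroup $\mathbb Z_p\times\mathbb Z_p$ has the form
$$\Gamma=\langle\alpha,\beta\mid\alpha^a=\beta^b=1,\ \beta\alpha\beta^{-1}=\alpha^c\rangle,\qquad \gcd(a,b(c-1))=1,\quad c^b\equiv1 \pmod a .$$
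Let $d$ be the order of $c$ modulo $a$, which is odd. Then $\langle\alpha,\beta^d\rangle$ is normal and cyclic of index $d$, and $\Gamma$ has cohomological period $2d$. The group $\mathbb Z_{2^e}\times\Gamma$ acts freely and smoothly on $S^{2d-1}$.

**(G) Smith, Borel** [Bo]. Let a torus $T$ act smoothly on a rational sphere $\Sigma$. The fixed set of any subtorus is a rational sphere or empty; we put $\dim\emptyset=-1$. For a codimension-one subtorus $H$, let $m_H=\dim\Sigma^H-\dim\Sigma^T$. For every subtorus $R$, Borel's formula applied to $\Sigma^R$ gives
$$\dim\Sigma^R-\dim\Sigma^T=\sum_{H\supseteq R}m_H. \tag{1}$$

If $m_H>0$, we call $H$ a *weight* of *multiplicity* $m_H$. If $T$ acts effectively, (1) shows that no circle lies in all the weights. Hence some $\dim T$ of the weights have finite intersection.

## 3. Divisibility

Say that a finite group has *type* $\delta\ge2$ if it contains elements $\alpha,\beta$ such that $\beta$ normalizes $\langle\alpha\rangle$, and $\langle\alpha,\beta^i\rangle$ is cyclic only when $\delta\mid i$. A group containing $\mathbb Z_p\times\mathbb Z_p$ has type $p$. A group containing a noncyclic $\Gamma$ as in (F) has type $d$.

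**Lemma 3.** Let $\pi\times S$ act smoothly on a rational sphere $\Sigma$, where $\pi$ is finite and acts freely, and $S$ is a circle acting nontrivially. Put $k=\dim\Sigma-\dim\Sigma^S$. For $1\ne\alpha\in\pi$, the set $Z=\{y:\alpha y\in Sy\}$ satisfies $\chi(Z/S)=k/2$. If $\pi$ has type $\delta$, then $2\delta\mid k$.

*Proof.* The closed set $Z$ misses $\Sigma^S$. Let $W\supseteq Z$ be the complement of a thin open invariant tube around $\Sigma^S$. By Alexander duality, $W$ has the rational homology of $S^{k-1}$. Since $S$ acts on $W$ with finite isotropy, the Gysin sequence gives
$$H^*(W/S;\mathbb Q)=\mathbb Q[t]/(t^{k/2}).$$
The element $\alpha$ preserves the Euler class $t$, and its fixed set in $W/S$ is $Z/S$. So the Lefschetz formula gives $\chi(Z/S)=k/2$.

Now take $\alpha,\beta$ as in the definition of type. The group $\langle\beta\rangle$ acts on $Z/S$. If $\beta^i$ fixes a point, then $\langle\alpha,\beta^i\rangle$ acts freely on a circle, so it is cyclic and $\delta\mid i$. Thus all orbits have length divisible by $\delta$. Counting cells in an equivariant cell decomposition gives $\delta\mid\chi(Z/S)$. ∎

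**Corollary 4.** Let $\pi\times T$ act smoothly on a rational sphere $\Sigma^n$, where $\pi$ has type $\delta$ and acts freely. Then $2\delta$ divides every multiplicity. If $T$ acts effectively, then $2\delta\dim T\le n+1$. If $\Sigma^T=\emptyset$, then $2\delta\mid n+1$.

*Proof.* For each weight $H$, apply Lemma 3 to the circle $T/H$ acting on $\Sigma^H$. Then use (1) with $R$ trivial. ∎

## 4. The determinant argument

Throughout this section, $p$ is an odd prime and $G=\mathbb Z_p\times\mathbb Z_p$. The group $G\times T$ acts on a simply connected, positively curved rational sphere $\Sigma^n$, with $G$ acting freely and the torus $T$ effectively.

**Proposition 5.** If $\dim T=3$, the action cannot have exactly three weights, all of multiplicity $2p$.

*Proof.* Suppose $H_1,H_2,H_3$ are such weights. For $\{i,j,k\}=\{1,2,3\}$, let the circle $S_i$ be the identity component of $H_j\cap H_k$. Put
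$$N_i=\Sigma^{S_i},\qquad \Sigma_i=\Sigma^{H_i}=N_j\cap N_k,$$
and let $\nu_i$ be the normal bundle of $N_i$.

By (1), each inclusion in $\Sigma^T\subset\Sigma_i\subset N_j\subset\Sigma$ has codimension $2p$. In particular $n\ge6p-1$. Over $\Sigma_i$, the bundle $\nu_k$ is the normal bundle of $\Sigma_i$ in $N_j$, so
$$S_j\text{ acts trivially on }\nu_k|_{\Sigma_i}. \tag{2}$$

**Step 1. The circle $S_i$ acts on $\nu_i$ by complex scalars.**

Suppose $1\neq z\in S_i$ fixes a nonzero vector of $\nu_i$. The component $P$ of $\Sigma^z$ containing $N_i$ is $G$-invariant, of even codimension $c$ with $0<c<2p$. Since $n\ge3c$, (B) and Poincaré duality show that $P$ is a rational sphere. But $P^{S_i}=N_i$ has codimension $2p-c$ in $P$, contradicting Lemma 3.

So we may identify $S_i$ with $U(1)$, and $\nu_i$ is a complex bundle of rank $p$ on which $S_i$ acts by scalar multiplication. The group $G\times T$ acts complex linearly. For $z\in U(1)$, write $z_i$ for the corresponding element of $S_i$.

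**Step 2. The determinant on $\nu_3$ is a character.**

Choose an invariant connection on the line bundle $\det\nu_3$. Its curvature is exact, since $N_3$ is a rational sphere. Subtracting an invariant primitive gives an invariant flat connection. By (B), $N_3$ is simply connected, so the parallel sections form a line. The group $G\times T$ acts on this line by a character $\rho$, and
$$\det(g|_{\nu_{3,y}})=\rho(g)\quad\text{whenever } g \text{ fixes } y\in N_3 .$$

By (2), $\rho$ is trivial on $S_1$. Since $G$ is not cyclic, we can fix $1\ne\alpha\in G$ with $\rho(\alpha)=1$. Then
$$\text{every element of }\alpha S_1\text{ has determinant 1 on }\nu_3\text{ at its fixed points in }N_3. \tag{3}$$
We will contradict (3). Steps 3–6 do not use it, and they hold for every permutation of the indices.

**Step 3. Twists.**

Let $Z_1=\{y\in\Sigma_1:\alpha y\in S_1y\}$, and define $Z_2,Z_3$ similarly. Call $g=\alpha s_1$ a *twist at* $y\in Z_1$ if $gy=y$ and $s$ has $p$-power order. Freeness forces $s\ne1$, so $g$ and $s$ have the same order.

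Twists exist. Some $\alpha s_1$ fixes $y$, so $s_1^p$ lies in the finite stabilizer of $y$ in $S_1$. Thus $s$ has finite order, and $(\alpha s_1)^u$ is a twist for a suitable $u\equiv1\pmod p$.

Let $g=\alpha s_1$ and $g'=\alpha s_1'$ be twists at $y$. Then $s_1'/s_1$ fixes $y$, while $s_1$ does not. The finite $p$-subgroups of a circle are nested, so $s'/s\in\langle s^p\rangle$. Therefore
$$g'=g^u\quad\text{for some }u\equiv1\pmod p. \tag{4}$$

There are finitely many twists, because $S_1$ has finitely many isotropy groups. By (4), their fixed sets in $\Sigma_1$ are equal or disjoint. So each component $D$ of $Z_1$ is a component of $\Sigma_1^g$ for a twist $g$. It is totally geodesic, and it has odd dimension because $g$ has odd order.

Fix $y\in D$. Let $\lambda$ be an eigenvalue of $g$ on $\nu_{2,y}$, with eigenspace $V$. Define
$$E_\lambda=\text{the component through } y \text{ of the fixed set of } g\lambda_2^{-1} \text{ in } N_3 .$$
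It is $T$-invariant and totally geodesic, with tangent space $T_yD\oplus V$ at $y$.

**Step 4. Each component $D$ of $Z_1$ is a rational sphere.**

Choose also an eigenvalue $\mu$ of $g$ on $\nu_{3,y}$, with eigenspace $W$. Let $v,w$ be the complex dimensions of $V,W$, and let $f=\dim D$. Exchanging the indices 2 and 3 if necessary, assume $v\le w$.

Let $C$ be the component through $y$ of the fixed set of $g\lambda_2^{-1}\mu_3^{-1}$. By (2), $T_yC=T_yD\oplus V\oplus W$. The components $A=E_\lambda$ of $C^{S_3}$ and $B$ of $C^{S_2}$ through $y$ have codimensions $2w$ and $2v$ in $C$. By (B), the inclusion $A\cap B\to A$ is $f$-connected. Hence $A\cap B$ is connected and equals $D$.

We claim that $A^{S_2}=D$. At a point $z\in A^{S_2}$, the normal space of $A$ in $C$ lies in $\nu_3$, so $S_2$ fixes it by (2). The component of $C^{S_2}$ through $z$ therefore has dimension at least $2w\ge2v$. By Frankel's theorem it meets $B$, so it equals $B$. Thus $z\in A\cap B=D$.

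If $D$ is not a rational sphere, there are classes $a,b\in H^*(D;\mathbb Q)$ of degrees less than $f$ with $\int_Dab\ne0$. The inclusion $D\to A$ remains $f$-connected on Borel constructions, so $a\otimes1$ and $b\otimes1$ extend to classes $\bar a,\bar b\in H^*_{S_2}(A;\mathbb Q)$. With $t$ a generator of $H^2(BS_2;\mathbb Z)$, the localization formula gives
$$\int_A\bar a\bar b=\pm\, t^{-v}\int_Dab\ne0 .$$
This is impossible, since $\bar a\bar b$ has degree $f<\dim A$.

**Step 5. The set $Z_1$ consists of $p$ circles, permuted transitively by $G$.**

Take $\beta\in G\setminus\langle\alpha\rangle$. If $\beta$ preserved a component $D$, Lemma 3 would give an $S_1$-orbit in $D$ preserved by $\beta$. Then $G$ would act freely on a circle, which is impossible. So the components fall into $\langle\beta\rangle$-orbits of length $p$.

By Lemma 3, $\chi(Z_1/S_1)=p$, and each component contributes $\chi(D/S_1)=(\dim D+1)/2\ge1$. Hence there is just one orbit of components, and they are circles.

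In particular, $Z_1$ is a single orbit of the abelian group $G\times T$. So a twist at one point of $Z_1$ is a twist at all of them, with the same eigenvalues on each normal bundle.

**Step 6. Each eigenvalue $\lambda$ is simple, and $E=E_\lambda$ meets $Z_2$.**

We now have $\dim E=2v+1$. The manifold $E$ misses $\Sigma^T$, since $\alpha$ acts freely. By (1), a circle in $S_1S_2$ other than $S_1$ and $S_2$ has fixed set $\Sigma^T$ in $N_3$. So $S_1\times S_2$ acts on $E$ with finite isotropy away from the finitely many circles making up
$$E^{S_2}=E\cap Z_1\quad\text{and}\quad E^{S_1}=E\cap Z_2 .$$

Remove thin invariant tubes around these circles and divide by $S_1\times S_2$. The result is a compact oriented orbifold $X$ of dimension $2v-1$, with one boundary component for each circle. Its rational cohomology is the equivariant cohomology of the complement of the tubes. So the projection $S_1\times S_2\to S_2$ defines a class $t\in H^2(X;\mathbb Q)$, and by Stokes' theorem
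$$\int_{\partial X}t^{v-1}=0 .$$

Around a circle in $Z_1$, the group $S_2$ acts on the normal sphere by the Hopf action. The boundary component is a finite quotient of $\mathbb{CP}^{v-1}$, and $t$ pulls back to the hyperplane class up to sign. Its contribution is therefore nonzero. These contributions are all equal: by Step 5, the stabilizer of $E$ in $G$ permutes the circles of $E\cap Z_1$ transitively, and it preserves orientation because its order is odd. There is at least one such circle, namely $D$.

Hence some circle in $E\cap Z_2$ contributes a nonzero amount. But $t$ vanishes on the boundary component around such a circle, because the isotropy group of the circle projects to a finite subgroup of $S_2$. So $v=1$.

**Step 7. The determinant is not 1.**

Let $g=\alpha s_1$ be a twist at $y\in Z_1$, of order $p^a$. Let $\Lambda$ be its set of eigenvalues on $\nu_{3,y}$.

Take an eigenvalue $\lambda$ of $g$ on $\nu_{2,y}$ and a point $z\in E_\lambda\cap Z_2$. The element $h=\alpha s_1\lambda_2^{-1}$ fixes $E_\lambda$, and $S_1$ fixes $z$. So $g_\lambda=\alpha\lambda_2^{-1}$ is a twist on $Z_2$. We draw two conclusions.

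*(i) The set of eigenvalues of $g_\lambda$ on $\nu_3|_{Z_2}$ is $\Lambda$.* The eigenvalues of $h$ on $\nu_3$ are constant along $E_\lambda$. By (2), $h$ acts on $\nu_3$ as $g$ at $y$ and as $g_\lambda$ at $z$.

*(ii) The number $\lambda$ has order exactly $p^a$.* Its order divides $p^a$. Conversely, $h=g_\lambda s_1$ fixes the normal plane of the circle $S_2z$ in $E_\lambda$, and this plane lies in $\nu_1$. So $s^{-1}$ is an eigenvalue of $g_\lambda$, which has the same order as $\lambda$.

By symmetry, (ii) also holds for the elements of $\Lambda$.

By Step 6, $g$ has two distinct eigenvalues $\lambda,\lambda'$ on $\nu_{2,y}$. By (4), $g_{\lambda'}=g_\lambda^u$ with $u\equiv1\pmod p$. Since $\lambda^u=\lambda'\ne\lambda$, we have $u\not\equiv1\pmod{p^a}$. Thus $a\ge2$, and $u$ generates a nontrivial $p$-subgroup of the cyclic group $(\mathbb Z/p^a)^\times$. This subgroup contains every $1+jp^{a-1}$.

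By (i), $\Lambda$ is closed under taking $u$-th powers. Pick $\mu\in\Lambda$ and put $\zeta=\mu^{p^{a-1}}$, a primitive $p$-th root of unity. Then $\Lambda$ contains $\mu,\mu\zeta,\dots,\mu\zeta^{p-1}$. Since $\nu_3$ has rank $p$ and $p$ is odd,
$$\det(g|_{\nu_{3,y}})=\mu^p\zeta^{p(p-1)/2}=\mu^p .$$
This is not 1, because $\mu$ has order $p^a\ge p^2$. This contradicts (3). ∎

**Proposition 6.** If $\dim T=r$, then $4p(r-1)\le n+1$.

*Proof.* Take a counterexample of least dimension. Corollary 4 gives $2pr\le n+1<4p(r-1)$, so $r\ge3$. Choose weights $H_1,\dots,H_r$ with finite intersection. Let the circle $S_i$ be the identity component of $\bigcap_{j\ne i}H_j$, and let $k_i$ be the codimension of $N_i=\Sigma^{S_i}$. It is a positive multiple of $2p$.

The $H_j$ with $j\ne i$ are weights of $N_i$. So $T$ acts on $N_i$ with one-dimensional kernel, and
$$\dim N_i+1\ge2p(r-1)>\tfrac{n+1}2 .$$
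By (B), $N_i$ is simply connected. If $k_i\ge4p$, it would be a smaller counterexample. Hence $k_i=2p$ for all $i$.

By (1), $H_i$ is then the only weight not containing $S_i$, and it has multiplicity $2p$. Since the $S_i$ generate $T$, there are no other weights.

Now pass successively to the fixed sets of $S_r,\dots,S_4$. Each has codimension $2p$ in a manifold of dimension at least $8p-1$, so each is simply connected by (B). We arrive at an action excluded by Proposition 5. ∎

## 5. Reduction to a rational sphere

**Lemma 7.** Let $M^n$ be simply connected and positively curved, with $n$ odd. Let $\sigma\ne\tau$ be commuting nontrivial isometric involutions. Suppose $\tau$ fixes pointwise a component $N$ of $M^\sigma$ of codimension at most $n/2$. Then $M$ has the rational cohomology of $S^n$ or $S^3\times\mathbb{HP}^{(n-3)/4}$.

*Proof.* On the normal space of $N$ we have $\sigma=-1$. So the components of $M^\tau$ and $M^{\sigma\tau}$ containing $N$ are transverse along $N$, and their codimensions sum to that of $N$. Their intersection is connected by (B), so it is $N$. Apply (C). ∎

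**Lemma 8.** Let $M^n$ be simply connected and positively curved, with $n\equiv1\pmod4$, and suppose it is not a rational sphere. Let $r\ge7$ and $n+3<6(4/3)^r$. Let a torus $K$ of dimension at least $r-1$ act effectively and fix $x$. Then $K$ contains an involution whose fixed component through $x$ has codimension $k$ with
$$k\equiv0\pmod 4,\qquad \tfrac{n+3}4\le k\le\tfrac{n-1}2 .$$

*Proof.* Write $n=2m+1$, so $m$ is even and $m+2<3(4/3)^r$. Diagonalize the action of $K$ on $T_xM=\mathbb R\oplus\mathbb C^m$. Identify each $\sigma\in K$ with $\sigma^2=1$ with the set of complex coordinates it negates, viewed as a vector in $\mathbb F_2^m$. Its fixed component through $x$ has codimension $2|\sigma|$.

The $\sigma$ with $|\sigma|$ even form a subspace $U$ of dimension at least $r-2$. It suffices to find $\sigma\in U$ with $m/4<|\sigma|\le m/2$, because $4|\sigma|>m$ implies $4|\sigma|\ge m+2$.

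Suppose there is none. Then $L=\{\sigma\in U:|\sigma|\le m/4\}$ is closed under addition. Let $l=\dim L$ and $s=\dim U-l$. We bound each.

*If $l>0$, then $2^l\le m/4$.* Start with $M_0=M$. As long as $L$ acts nontrivially on $M_i$, choose $\sigma_i\in L$ whose fixed component $M_{i+1}\subset M_i$ through $x$ has the largest possible codimension $k_i$.

Count only the coordinates tangent to $M_i$. For every $\tau\in L$, maximality gives $|\sigma_i+\tau|\le|\sigma_i|$, and hence $|\tau\setminus\sigma_i|\le|\tau|/2\le|\sigma_i|/2$. So $k_{i+1}\le k_i/2$. Since $k_0\le m/2$, it follows that
$$\dim M_i-2k_i\ge n-2k_0\ge m+1 .$$
By (B), each $M_i$ is simply connected and has the same Betti numbers as $M$ up to degree $m+1$.

Thus $M_i$ is not a rational sphere. Nor is it rationally $S^3\times\mathbb{HP}^j$: that space has $b_m\ne b_{m+1}$ because $m$ is even, whereas $b_m(M)=b_{m+1}(M)$ by duality.

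So (B) gives $k_i\ge4$. Also, by Lemma 7, the rank of the group induced by $L$ drops by exactly one from $M_i$ to $M_{i+1}$. The process therefore has $l$ steps, and $4\cdot2^{l-1}\le k_0\le m/2$, as claimed.

*We have $2^s\le(m+2)/(l+2)$.* Choose $l$ coordinates onto which $L$ projects isomorphically. The vectors of $U$ vanishing there form a complement of $L$, of dimension $s$. Each of its nonzero vectors has $|\sigma|\ge m/2+1$. Each of the other $m-l$ coordinates is nonzero on at most half of its vectors. Hence
$$(2^s-1)(m/2+1)\le2^{s-1}(m-l),$$
which rearranges to the claim.

We conclude that $2^{r-2}\le 2^l(m+2)/(l+2)$.

- If $l\le1$, the right side is at most $\frac23(m+2)$, which gives $(3/2)^r<8$.
- If $l\ge2$, it is less than $(m+2)^2/16$, which gives $(9/8)^r<9/4$.

Both are false for $r\ge7$. ∎

**Proposition 9.** Let $M^n$ be simply connected and positively curved, with $n\equiv1\pmod 4$ and $n\ge5$. Let $r$ be an integer with $n+3<6(4/3)^r$. Let $\pi\times T$ act on $M$, where $\pi$ is finite, noncyclic and acts freely, and $T$ is a torus of dimension at least $r$ acting effectively. Let $K\subseteq T$ be a subtorus of dimension at least $r-1$ fixing a point $x$.

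Then there are an integer $j$ with $0\le j\le r-7$ and a simply connected, totally geodesic, $(\pi\times T)$-invariant rational sphere $\Sigma\subseteq M$ such that:

- $\dim\Sigma\equiv1\pmod4$ and $\dim\Sigma+1\le(3/4)^j(n+1)$;
- $T$ acts on $\Sigma$ with kernel of dimension at most $j$;
- $\Sigma$ contains the component of $M^K$ through $x$.

*Proof.* The hypotheses give $r\ge2$. For $r=2,3,4,5,6$ they give $n\le5,9,13,21,29$ respectively, so $r\ge\frac{n+1}6+1$. This contradicts (D) for $M/\pi$. Thus $r\ge7$.

We induct on $n$. If $M$ is a rational sphere, take $\Sigma=M$ and $j=0$. Otherwise, let $N\subseteq M^\sigma$ be the fixed component given by Lemma 8. It contains the component of $M^K$ through $x$, and its dimension is $1$ modulo $4$.

Since $\dim N\ge\frac{n+1}2$, it is $\pi$-invariant by Frankel's theorem and simply connected by (B). The kernel of $T$ on $N$ has dimension at most one. Otherwise it would contain a second involution, and Lemma 7 would make $M$ a rational sphere, as $n\equiv1\pmod 4$. Finally,
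$$\dim N+3\le\tfrac34(n+3)<6(4/3)^{r-1},\qquad \dim N+1\le\tfrac34(n+1).$$
Apply the induction hypothesis to $N$, with $r-1$ and the images of $T$ and $K$. ∎

## 6. Proofs of the main results

In both proofs, $\pi=\pi_1(M)$ is finite and acts freely on the universal cover $\tilde M$. A finite cover of $T$, still called $T$, acts effectively on $\tilde M$ and commutes with $\pi$.

**Proof of Theorem 1.** By (A), a subtorus $T_0$ of dimension $r-1$ fixes some $x\in\tilde M$. It acts faithfully on $T_x\tilde M$, so $2r\le n+1$. If $\pi$ is cyclic, the theorem therefore holds with $d=1$. Assume $\pi$ is not cyclic.

Let $\Sigma$ and $j$ be given by Proposition 9 with $K=T_0$. The quotient $\Sigma/\pi$ is orientable by (A), so (E) gives $\pi\cong\mathbb Z_{2^e}\times\Gamma$. The group $\pi$ has type $\delta=p$ in case 1, and type $\delta=d$ as in (F) in case 2.

A torus of dimension at least $r-j\ge7$ acts effectively on $\Sigma$. Note that $(4/3)^ja\ge a+j$ whenever $a\ge3$. So Corollary 4 gives
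$$n+1\ge(4/3)^j\cdot2\delta(r-j)\ge2\delta r .$$
In case 1, Proposition 6 also gives
$$n+1\ge(4/3)^j\cdot4p(r-j-1)\ge4p(r-1).$$
Together with (F), this proves parts 1 and 2.

For part 3, let $K$ be $T_0$ or a codimension-one subtorus of $T_0$. Let $F_K$ be the component of $\tilde M^K$ through $x$. Proposition 9, with $r-1$ in place of $r$, gives an invariant rational sphere $\Sigma'\supseteq F_K$. By (G), $F_K=(\Sigma')^K$ is itself a $\pi$-invariant rational sphere. Since $T$ has no fixed point on it, Corollary 4 gives $2\delta\mid\dim F_K+1$.

Decomposing the representation of $T_0$ on $T_x\tilde M$ gives
$$n+1=(\dim F_{T_0}+1)+\sum_K(\dim F_K-\dim F_{T_0}),$$
where $K$ runs over the codimension-one subtori of $T_0$. Every term is divisible by $2\delta$. ∎

**Proof of Corollary 2.** For $q=2$ this is (D). Let $q\ge3$, so that $n\equiv1\pmod4$, and suppose $\pi$ is not cyclic. It suffices to find $\delta\ge2$ with $2\delta r\le n+1$ and $2\delta\mid n+1$. Such a $\delta$ would be a divisor of $\frac{n+1}2$ smaller than $q$, a contradiction.

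Suppose $\tilde M$ is a homotopy sphere. By (A) and (E), $\pi\cong\mathbb Z_{2^e}\times\Gamma$. The group $\Gamma$ has periodic cohomology, with period dividing $n+1$. So it contains no $\mathbb Z_p\times\mathbb Z_p$, and (F) gives $2d\mid n+1$. Corollary 4 gives $2dr\le n+1$. Take $\delta=d$.

Suppose instead that $n\ge16q^2$ and $T$ has no fixed point. The integer $u=\frac{n+1}{2q}$ satisfies $8q<u\le r-1$. By the binomial theorem,
$$n+3=2qu+2<\tfrac{u^2}4+2<6\Big(1+\tfrac u3+\tfrac{u(u-1)}{18}\Big)\le6(4/3)^{r-1}.$$
So all three parts of Theorem 1 apply, and we take $\delta=p$ or $\delta=d$. ∎
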